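\documentclass[prd,a4paper,notitlepage,reprint]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage{hyperref}
\newcommand{\Mink}{\mathbb{M}}
\newcommand{\Gal}{\mathbb{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Sh}{\mathop{\mathrm{Sh}}}
\newcommand{\ad}{\mathop{\mathrm{ad}}}
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\title{How much of Galilean relativity can be mapped into special relativity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shariati and Jafari \cite{SJ} have shown that no change of coordinates turns the Poincar\'e algebra into the Galilei algebra, although a map due to Mandanici does so for one boost. We determine exactly which subalgebras can be converted, in every dimension and in both directions, allowing arbitrary local homeomorphisms. In $3+1$ dimensions a Galilei subalgebra can be converted if and only if those of its generators that vanish at a generic event are rotations. A second obstruction first appears in $4+1$ dimensions, a third in $11+1$, and there are no others. In particular, at most 7 of the 10 generators can be converted, 7 only by affine maps, and at most 4 if a Lorentz boost is among them.
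\end{abstract}
\maketitle

\section{Introduction}
A relativity principle is specified by a space-time and a Lie algebra of vector fields on it. For special relativity these are the Minkowski space-time $\Mink^{n+1}$, with metric $dT^2-dX^2$ ($c=1$), and the Poincar\'e algebra $\fr p_n$ of its Killing fields. For Galilean relativity they are $\Gal^{n+1}=\Real\times\Real^n$ and the Galilei algebra $\fr g_n$ of the fields
\begin{equation}\label{gal}
\xi=\tau\,\partial_t+\big(f(t)-Ax\big)\cdot\partial_x,
\end{equation}
where $f(t)=a+tv$ and $A\in\so(n)$. We write $\xi=\tau H+f+A$ and call $A$ the rotation part. The brackets are those of $\so(n)$ together with
\[
[H,f]=f',\quad [A,f]=Af,\quad [H,A]=[f,g]=0 .
\]
Thus $\fr g_1$ is the three-dimensional Heisenberg algebra. For a subspace $F\subset\Real^n$, $F[t]$ is the space of all $a+tv$ with $a,v\in F$. A subalgebra is \emph{static} if $\tau=0$ on it. In either space-time, a \emph{rotation} is a generator that vanishes along some inertial world line, called an axis. Translations and the rotations about the time axis form the \emph{Aristotle algebra}, which has the same form in both theories.

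The two algebras are also related across dimensions \cite{Duval}. Write the metric of $\Mink^{n+1}$ as $2\,du\,dz-dy^2$, with $y\in\Real^{n-1}$. The centralizer of the null translation $M=\partial_z$ is the Bargmann algebra $\fr b$ of the fields
\begin{equation}\label{barg}
\tau\,\partial_u+\big(f(u)-Ay\big)\cdot\partial_y+(f'\cdot y+m)\,\partial_z ,
\end{equation}
which we write as $\tau H+f+A+mM$. Its brackets are those of $\fr g_{n-1}$, except that
\begin{equation}\label{cocycle}
[f,g]=(f\cdot g'-g\cdot f')\,M .
\end{equation}
The quotient $\fr b/\Real M=\fr g_{n-1}$ acts on the space of the $(u,y)$.

If a Lie algebra $\fr h$ acts by affine vector fields, $\fr h_p$ denotes the isotropy algebra, consisting of the elements that vanish at $p$. The point $p$ is \emph{regular} if $\dim\fr h_p$ is minimal. Regular points form a dense open set, so $p$ is regular exactly when $\dim\fr h_{p'}$ is constant near $p$. The action is \emph{free} if all isotropy algebras are zero. A \emph{compact} Lie algebra is the direct sum of a compact semisimple one and an abelian one.

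\section{The symmetries shared by a map}
Mandanici \cite{Mandanici} observed that the map
\begin{equation}\label{mand}
T=t\cosh(x/t),\qquad X=t\sinh(x/t)
\end{equation}
turns $t\,\partial_x$ into the Lorentz boost $X\partial_T+T\partial_X$. Shariati and Jafari \cite{SJ} pointed out that it does not convert the translations, and that no coordinate change converts all generators, since $\fr g_n$ and $\fr p_n$ are not isomorphic. This leaves open what happens between one generator and all of them. Comparing brackets cannot settle it: we shall see that even the abelian algebra spanned by $\partial_x$ and $t\,\partial_x$ cannot be converted.

\paragraph*{Shared generators.}
Let $\phi:U\to V$ be a homeomorphism between non-empty open sets $U\subset\Gal^{n+1}$ and $V\subset\Mink^{n+1}$. We say that $\phi$ \emph{shares} $\xi\in\fr g_n$ if there is $\eta\in\fr p_n$ such that, for each $p\in U$ and all small $s$,
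\begin{equation}\label{share}
\phi(e^{s\xi}p)=e^{s\eta}\phi(p).
\end{equation}
We then write $\eta=\phi_*\xi$. The set of shared generators is $\Sh(\phi)$. A subalgebra of $\fr g_n$ is \emph{shared} if it lies in some $\Sh(\phi)$, and a subalgebra of $\fr p_n$ is shared if it lies in some $\phi_*\Sh(\phi)$.

Theorems 1 and 2 below characterize the shared subalgebras of $\fr g_n$ and $\fr p_n$, and Theorem 3 gives the sharp counts. We first need four lemmas.

\paragraph*{Lemma 1.}
\emph{$\Sh(\phi)$ is a subalgebra, and $\phi_*$ is an injective homomorphism that preserves isotropy algebras. A shared generator that vanishes at a point of $U$ is a rotation.}

\emph{Proof.} The set of $s$ for which (\ref{share}) holds is open and closed, so (\ref{share}) persists as long as the trajectory stays in $U$. The fields $\xi$ and $\eta$ determine each other, being affine. The flow of $\xi_1+\xi_2$ is the limit of $(e^{s\xi_1/k}e^{s\xi_2/k})^k$. That of $[\xi_1,\xi_2]$ is the limit of the $k^2$-th powers of a group commutator of $e^{\sqrt s\,\xi_1/k}$ and $e^{\sqrt s\,\xi_2/k}$. For small $s$, all partial products are close to the identity, uniformly in $k$, so the corresponding broken paths from $p$ stay in $U$. Apply (\ref{share}) to each leg and pass to the limit. This shows that $\phi_*$ is a homomorphism on a subalgebra. Isotropy is preserved because zeros are the fixed points of flows.

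Let $\xi$ vanish at $p\in U$, and take $p$ as the origin, so that $\xi=tv+A$. Its zero set $\{tv=Ax\}$ has codimension $\mathrm{rank}\,A$ if $v\in\mathrm{im}\,A$, and $\mathrm{rank}\,A+1$ otherwise. The first number is even and the second is odd. The zero set of $\phi_*\xi$ is an affine subspace whose codimension is the rank of an antisymmetric matrix, hence even. The two sets are locally homeomorphic, so they have the same dimension. Therefore $v=Aw$ for some $w$, and $\xi$ vanishes along $x=tw$. \done

In words: the set fixed by a Galilean boost has the wrong parity to be fixed by a Lorentzian symmetry, and no homeomorphism can repair this.

\paragraph*{A common axis.}
Let $\fr h\subset\fr g_n$, and suppose $\fr h_p$ consists of rotations. Then they have a common axis, so $\fr h_p$ is conjugate to a subalgebra of $\so(n)$. Indeed, $tv+A\mapsto A$ is injective on $\fr h_p$, so $\fr h_p$ is compact. It acts on velocities by the Euclidean fields $w\mapsto v-Aw$, each of which has a zero. The semisimple part has a common zero by Whitehead's lemma. A Euclidean field that has a zero and preserves an affine subspace has a zero in that subspace, by orthogonal projection. Applying this successively to a basis of the center gives a common zero $w$.

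\paragraph*{Lemma 2.}
\emph{Let $\fr h$ act by affine fields on two spaces of the same dimension. Let $p$ and $q$ be regular points with the same isotropy algebra $\fr l$, acting completely reducibly on both tangent spaces. Then an analytic diffeomorphism from a neighborhood of $p$ to a neighborhood of $q$ intertwines the actions. All isotropy algebras near $p$ are conjugate to $\fr l$.}

This is a case of Lie's criterion for similarity of realizations; see \cite{GP}.

\emph{Proof.} By regularity, $\xi\in\fr l$ extends to a smooth family $\xi_{p'}\in\fr h_{p'}$. Differentiating $\xi_{p'}(p')=0$ shows that the linear part of $\xi$ maps the tangent space at $p$ into the tangent space of the orbit. It therefore annihilates an $\fr l$-invariant complement $S$ of the latter, and $\fr l$ vanishes on $p+S$. Let $\fr m$ be a complement of $\fr l$ in $\fr h$. Then $(\mu,\sigma)\mapsto e^\mu(p+\sigma)$ is a chart defined near $0$ in $\fr m\times S$. A group element $g$ near the identity acts in it by $(\mu,\sigma)\mapsto(\tilde\mu,\sigma)$, where $ge^\mu=e^{\tilde\mu}e^\lambda$ with $\lambda\in\fr l$. This formula involves only $\fr h$ and $\fr l$. \done

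\paragraph*{The normal form.}
Let $\fr h$ be a subalgebra of $\fr g_n$ or of $\fr b$; in the second case read $u$ for $t$. Let $\fr c$ be the algebra of its rotation parts, $E_0$ their common kernel, and $E_1=E_0^\perp$. Put $\fr u_0=\Real H+E_0[t]$, with $\Real M$ added in the case of $\fr b$. Finally, let $\fr h_\infty$ be the limit of the decreasing sequence of ideals $\fr r,\ [\fr h,\fr r],\ [\fr h,[\fr h,\fr r]],\dots$, where $\fr r$ is the radical of $\fr h$.

\paragraph*{Lemma 3.}
\emph{After a conjugation, $\fr h$ consists of the elements}
\begin{equation}\label{normal}
f+k+N+\alpha(N),\qquad f\in\fr w,\ k\in\fr k,\ N\in\fr n .
\end{equation}
\emph{Here $\fr w\subset E_1[t]$ is a $\fr c$-invariant subspace, $\fr k$ is an ideal of $\fr c$, $\fr n$ is a subalgebra of $\fr u_0$, and $\alpha$ is a homomorphism from $\fr n$ to the center of $\fr c$. If $\fr h$ is not static, then $\fr w'\subset\fr w$. Moreover,}
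\begin{equation}\label{infty}
\fr h_\infty=\fr w+[\fr w,\fr w].
\end{equation}

\emph{Proof.} We use two facts about linear algebraic groups in characteristic zero. A subalgebra $\fr h$ and its algebraic hull $\hat{\fr h}$ have the same derived algebra \cite[\S7.9]{Borel}. An algebraic group is the semidirect product of its unipotent radical and a reductive subgroup, and every reductive subgroup is conjugate into that one by an element of the unipotent radical \cite{Mostow}.

The rotation group is such a reductive factor of the Galilei or Bargmann group, and it has no non-trivial unipotent elements. So, after conjugation, $\hat{\fr h}=\fr u\rtimes\hat{\fr c}$, where the elements of $\fr u$ have no rotation part and $\hat{\fr c}$ is the hull of $\fr c$. The common kernel of $\hat{\fr c}$ is $E_0$. As a $\hat{\fr c}$-module, $\fr u=(\fr u\cap\fr u_0)\oplus\fr w$, where
\[
\fr w=\fr u\cap E_1[t]=[\hat{\fr c},\fr u]\subset\fr h .
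\]
Hence $\fr h=\fr w+\fr q$ with $\fr q=\fr h\cap(\fr u_0\oplus\fr c)$. If $\fr h$ is not static, $\fr u\cap\fr u_0$ has an element with $\tau=1$. It acts on $\fr w$ as $d/dt$, so $\fr w'\subset\fr w$.

Let $\fr k=\fr q\cap\fr c$, and let $\fr n$ be the projection of $\fr q$ to $\fr u_0$. The algebra $\fr c/\fr k$ is compact and is a quotient of the nilpotent algebra $\fr n$, so it is abelian. The orthogonal complement of $\fr k$ in $\fr c$ is therefore central. Taking $\alpha$ with values in it gives (\ref{normal}), and $\fr q\cong\fr k\oplus\fr n$.

An element of $\fr q$ acts on $\fr w$ as $\tau\,d/dt+A$. The semisimple part $A$ is a polynomial in this operator without constant term, and $\fr c\,\fr w=\fr w$. Thus $[\fr q,\fr w]=\fr w$, and the solvable ideal $\fr w+[\fr w,\fr w]$ lies in $\fr h_\infty$. Modulo this ideal, $\fr h$ is a quotient of $\fr k\oplus\fr n$, for which the sequence ends in zero. \done

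We write $\tilde{\fr n}$ for the set of all $N+\alpha(N)$. Note that a non-zero $\fr c$-invariant subspace of $E_1$ has dimension at least two.

\paragraph*{Lemma 4.}
\emph{Let $Z\in\fr p_n$ normalize an abelian subalgebra $\fr a\subset\fr p_n$. Let $D$ be the nilpotent part of $\ad Z$ on $\fr a$, and assume $D^2=0$. Then $D\fr a$ is zero or is spanned by one null translation.}

\emph{Proof.} View $\fr p_n$ as an algebra of $(n+2)\times(n+2)$ matrices. It contains the semisimple and nilpotent parts $\eta_s,\eta_\nu$ of each element $\eta$, and $D=\ad Z_\nu$ on $\fr a$. For $\eta\in\fr a$ we have $(\ad\eta)^2Z_\nu=0$. Hence $[\eta_s,Z_\nu]=0$ and $D\eta=[Z_\nu,\eta_\nu]$. The $\eta_\nu$ commute with each other and with $\fr a$, and $Z_\nu$ commutes with $D\fr a$. So $Z_\nu$ and the $\eta_\nu$ generate an algebra $\fr e$ whose derived algebra is $D\fr a$ and is central. By Lie's theorem, all elements of $\fr e$ are nilpotent matrices.

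If their linear parts all vanish, then $D=0$. Otherwise apply the linear parts repeatedly to the tangent space. By Engel's theorem there is a last non-zero subspace. It lies in their common kernel and in the sum of their images. These two spaces are orthogonal, so we have found a fixed null vector. Take it as $M$. Then $\fr e\subset\fr b$, and nilpotency forces $A=0$.

The bracket of $\tau H+f+mM$ and $\tilde\tau H+g+\tilde mM$ is $b+\mu M$, with $b=\tau g'-\tilde\tau f'$. It commutes with both elements, so (\ref{cocycle}) gives $b\cdot f'=b\cdot g'=0$. Therefore $b\cdot b=0$, that is,
\begin{equation}\label{twostep}
\tau g'-\tilde\tau f'=0 .
\end{equation}
Thus $D\fr a\subset\Real M$. \done

\section{Which Galilean symmetries can be mapped?}
Let $\fr h\subset\fr g_n$ be in normal form. When $\fr w$ consists of translations we denote it by $W$, and write $E_1=W\oplus E$ with $E\perp W$. We call $\fr h$ \emph{exceptional} if, in addition, $\dim E_0=1$ and $\fr n=\fr u_0\cong\fr g_1$.

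Let $\fr l$ be the isotropy algebra of $\fr k$ at a regular point of $E$. Its conjugacy class does not depend on the point. This follows from Lemma 2 and the principal orbit theorem \cite[Ch.~IV]{Bredon}, applied to the closure of the group generated by $\fr k$.

\paragraph*{Theorem 1.}
\emph{A subalgebra $\fr h\subset\fr g_n$ is shared by a homeomorphism if and only if it is shared by an analytic diffeomorphism, and if and only if the following three conditions hold.}
\begin{itemize}
\item[(I)] \emph{On some non-empty open set, the isotropy algebras of $\fr h$ consist of rotations.}
\item[(II)] \emph{Either $\fr h$ is static, or $\fr w$ consists of translations and $\dim[\fr n,\fr n]\le1$.}
\item[(III)] \emph{If $\fr h$ is exceptional, then $\fr k$ has an action by Euclidean motions on a space of dimension $\dim E-1$, with isotropy algebra $\fr l$ at a regular point.}
\end{itemize}
\emph{Condition (I) implies (II) for $n\le3$, and (I) and (II) imply (III) for $n\le10$. The first implication fails for $n=4$, and the second fails for $n=11$.}

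Condition (I) can be tested at a generic event. A basis of $\fr h_p$ can be chosen rational in $p$, and a common axis exists when the linear system $v_i=A_iw$ is solvable, which is a condition on ranks. For example, $\langle\partial_3,\,t\partial_3\rangle$ is not shared, whereas $\langle\partial_t,\,\partial_3,\,t\partial_3+x_1\partial_2-x_2\partial_1\rangle$ is.

\paragraph*{The first two conditions are necessary.}
Condition (I) follows from Lemma 1. Suppose $\fr h$ is shared and not static, and take $Z\in\tilde{\fr n}$ with $\tau=1$. Apply Lemma 4 to the images of $Z$ and $\fr a=\fr w$. Here $D=d/dt$, so $\dim\fr w'\le1$. As $\fr w'$ is a $\fr c$-invariant subspace of $E_1$, it is zero. Next take for $\fr a$ the static part of $\tilde{\fr n}$. Then $D\fr a=[\fr n,\fr n]$, so $\dim[\fr n,\fr n]\le1$.

\paragraph*{The three conditions are sufficient.}
By Lemma 2, it is enough to make $\fr h$ act on $\Mink^{n+1}$ by Killing fields with the right isotropy at a regular point. In each construction the isotropy acts orthogonally on both sides, hence completely reducibly.

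Suppose first that $\fr h$ is static. Take a regular event $(t_0,x_0)$ in the open set of (I), and let $f+A$ act by $(f(t_0)-AX)\cdot\partial_X$. This is an action. Its isotropy at $(T,X)$ is that of the Galilean action at $(t_0,X)$, so we are done.

Now suppose $\fr h$ is not static, and put $d=\dim E_0$. By (II), $\fr n$ is abelian or is the sum of $\fr g_1$ and an abelian algebra. Any such algebra acts freely on every Minkowski space whose dimension is at least its own. For $\fr g_1$ use the fields
\begin{equation}\label{heis}
\partial_u+u\,\partial_y+y\,\partial_z,\qquad\partial_y,\qquad\partial_z
\end{equation}
on $\Mink^3$, and for the abelian summand use further translations.

The Galilean action is a product action on
\[
(\Real\times E_0)\times W\times E .
\]
The element (\ref{normal}) acts by $N$ on the first factor, by $f+k+\alpha(N)$ on $W$, and by $k+\alpha(N)$ on $E$. Suppose it vanishes at time $t_0$ at some point, with $N\ne0$. Then $N=(t-t_0)v$ with $0\ne v\in E_0$. Since $v$ is not in the image of any rotation part, the element is not a rotation. So (I) says that generic isotropy elements have $N=0$. Moving the point by the group of $\fr h$, we obtain a regular event with $W$-coordinate zero and isotropy $\fr l$.

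The static part of $\fr n$ has dimension $\dim(\fr n\cap E_0)+\dim[\fr n,\fr n]$, so $\dim\fr n\le d+2$. There are three cases.

(a) $\dim\fr n\le d+1$. Replace the first factor by $\Mink^{d+1}$ with a free action of $\fr n$, and keep the other two. Isotropy elements again have $N=0$, so $\fr l$ occurs at a regular point.

(b) $\dim\fr n=d+2$ and $d\ge2$. Now $\fr n$ contains $E_0$ and a boost $te$, where $\Real e=[\fr n,\fr n]$ and $\alpha(e)=0$. Let $B$ be the restriction of $\alpha(te)$ to $E$. It commutes with $\fr k$. Since $(t-t_0)e\in\fr n$, condition (I) gives
\begin{equation}\label{transv}
Bx\notin\fr k\,x\quad\text{for generic }x\in E .
\end{equation}
Choose $e_1\in E_0$ independent of $e$, and a character $\chi$ of $\fr n$ with $\chi(e_1)=1$. The element $e_1$ is central in $\fr n$. Let $\fr n/\Real e_1$ act freely on $\Mink^{d+1}$, keep the action on $W$, and act on $E$ by $k+\chi(N)B$. An isotropy element has $N=se_1$ and $(k+sB)x=0$. At a generic point, (\ref{transv}) gives $s=0$. Again $\fr l$ occurs at a regular point.

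(c) $\dim\fr n=3$ and $d=1$. This is the exceptional case, and (\ref{transv}) still holds. Use
\[
\Mink^3\times W\times\Real^{\dim E-1},
\]
which has dimension $n+1$. Let $\fr n$ act on the first factor by (\ref{heis}), keep the action on $W$, and let $\fr k$ act on the last factor as in (III). The isotropy at a suitable regular point is $\fr l$.

\paragraph*{The third condition is necessary.}
Let $\fr h$ be exceptional and shared, and identify it with $\phi_*\fr h\subset\fr p_n$. By Lemma 1 and the computation above, some regular point $q\in\Mink^{n+1}$ has isotropy conjugate to $\fr l$. Moving $q$ by the group of $\fr h$, we may assume that it equals $\fr l$.

The element $e$ spanning $[\fr n,\fr n]$ is central in $\fr h$. Lemma 4, applied inside $\tilde{\fr n}$, shows that it is a null translation $M$. Hence $\fr h\subset\fr b$. Put it in normal form in $\fr b$, marking the new data with bars. By (\ref{infty}), $\bar{\fr w}+[\bar{\fr w},\bar{\fr w}]=W$, and since $W$ is abelian, $\bar{\fr w}=W$. If $\bar E_0$ were zero, $\bar{\fr n}\subset\Real H+\Real M$ would be abelian, and $\fr h/W$ would be compact. But $\fr h/W\cong\fr k\oplus\fr g_1$. So there is a unit vector $\bar e\in\bar E_0$.

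The algebra $\fr h/\Real M=W\rtimes(\fr k\oplus\Real^2)$ acts on the space of the $(u,y)$. Its isotropy at the projection of a point is the isomorphic image of the isotropy at that point. It also acts, through $\fr g_1$, on the plane with coordinates $(u,\bar e\cdot y)$. Let $\fr d$ be the isotropy algebra of the image of $q$ in this plane, and let $\Sigma$ be the fiber over that image in $(u,y)$-space.

The subalgebra $\fr d$ has codimension at most two. It contains $W$, the semisimple algebra $\fr s=[\fr k,\fr k]$, and the isotropy algebra of every point of $\Sigma$. It acts on the $(n-2)$-dimensional space $\Sigma$ by Euclidean motions. The ideal $W$ acts by translations, and does so freely because $W\cap\fr l=0$. Therefore $\fr d/W\subset\fr k\oplus\Real^2$ acts by Euclidean motions on $\Sigma/W$, whose dimension is
\[
n-2-\dim W=\dim E-1 .
\]
The class of $q$ is regular, with isotropy $\fr l$.

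Both $\fr k$ and $\fr d/W$ are direct sums of $\fr s$ and an abelian algebra. Both contain the ideal $\fr s+\fr l$, and $\dim\fr k\le\dim\fr d/W$. So there is an injective homomorphism $\fr k\to\fr d/W$ that is the identity on $\fr s+\fr l$. Pull the action back to $\fr k$. By Lemma 2, the isotropy algebras near the class of $q$ are conjugate to $\fr l$. They lie in $\fr s+\fr l$, so the pull-back does not change them. This proves (III).

\paragraph*{The second obstruction begins at $n=4$.}
Suppose (II) fails. Then $\fr w$, or the static part of $\tilde{\fr n}$, has dimension at least four, because $d/dt$ has rank at least two on it and has square zero. Neither space contains a non-zero rotation. If (I) holds, evaluation at a generic event embeds this space in $\Real^n$, so $n\ge4$. For $n=4$, the algebra
\begin{equation}\label{ex4}
\langle\,\partial_t,\ \partial_1+t\partial_2,\ \partial_2,\ \partial_3+t\partial_4,\ \partial_4\,\rangle
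\end{equation}
acts freely, so it satisfies (I), but $\dim[\fr n,\fr n]=2$.

\paragraph*{The third obstruction begins at $n=11$.}
Let $\fr h$ be exceptional, let (I) hold, and let $n\le10$, so that $\dim E\le9$. We must find a Euclidean action of $\fr k$ in a smaller dimension with the same generic isotropy. Unused directions can then be added to reach $\dim E-1$. We may divide $\fr k$ by its kernel on $E$. Write $\fr k=\fr s\oplus\fr z$, with $\fr s$ semisimple and $\fr z$ abelian.

Suppose $\fr s$ fixes a non-zero vector. Then $E$ has a summand that is either a trivial line or a plane rotated by a non-zero character of $\fr k$. Delete the line, or replace the plane by a line translated by that character. The generic isotropy is unchanged.

Otherwise, decompose $E$ into isotypic components for $\fr s$, each of dimension at least three. By (\ref{transv}), $\fr z\oplus\Real B$ is an abelian algebra of antisymmetric operators commuting with $\fr s$, of dimension $\dim\fr z+1$. A component carries a non-zero operator of this kind only if it has complex or quaternionic type, or multiplicity above one. The representations of small dimension \cite{FH} give the following complete list in real dimension at most nine.
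\begin{enumerate}
\item The defining representations $\Comp^2$, $\Comp^3$, $\Comp^4$, $\mathbb H^2$ of $\su(2)$, $\su(3)$, $\su(4)$, $\fr{sp}(2)$. These are transitive on spheres.
\item The representations $2\Real^3$, $3\Real^3$, $\mathrm{Sym}^3\Comp^2$, $2\Comp^2$ of $\su(2)$.
\item The representation $2\Real^4$ of $\so(4)$.
\end{enumerate}
If two such components occur, then $E=\Comp^2\oplus\Comp^2$ for two different $\su(2)$ factors. The generic orbits are then $S^3\times S^3$, and $B$ is tangent to them, contrary to (\ref{transv}). So exactly one occurs. Call it $F$ and write $E=F\oplus F'$. Both $\fr z$ and $B$ vanish on $F'$. The antisymmetric commutant on $F$ has rank one, except for $2\Comp^2$, where it is $\fr{sp}(2)$. Thus $\fr z=0$, except that $\dim\fr z=1$ is possible for $2\Comp^2$.

Suppose that some simple factor of $\fr s$ acts non-trivially on both $F$ and $F'$. The bound $\dim E\le9$ forces $F=\Comp^2$, and $F'$ is $\Real^3$ or $\Real^5$ for $\su(2)$, or $\Real^4$ for $\so(4)$. In the first two cases $\fr l=0$, and we delete $F'$. In the last case the generic orbits are $S^3\times S^3$, which is excluded as before.

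In all other cases the action is a product, and it suffices to shrink $F$. Type 1 is excluded by (\ref{transv}). In type 2, $\su(2)$ has trivial generic isotropy, and we replace $F$ by $\Comp^2$. If $\fr z\ne0$, it acts on $2\Comp^2=\mathbb H^2$ by right multiplication with $\mathrm{diag}(ip_1,ip_2)\ne0$ in a suitable basis. An isotropy element with non-zero $\fr z$-component at $(h_1,h_2)$ would require $p_1h_1ih_1^{-1}=p_2h_2ih_2^{-1}$, which is generically false. So the generic isotropy is again trivial, and we use $\Comp^2\times\Real$. In type 3 we replace $2\Real^4$ by $\Real^4\oplus\Lambda^2_+\Real^4$. Both have as generic isotropy the $\so(2)$ that fixes a plane in $\Real^4$. This proves (III) for $n\le10$.

For $n=11$, take $E_0=\Real e$ and $E=\Real^5\otimes\Real^2$. Let $B$ generate the rotations of $\Real^2$, and put
\begin{equation}\label{ex11}
\fr h=\so(5)\oplus\langle\,H,\ e,\ te+B\,\rangle .
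\end{equation}
The Gram matrix of a pair of vectors in $\Real^5$ is preserved by $\so(5)$, but generically not by $B$. Hence (\ref{transv}) holds, and so do (I) and (II). Here $\fr l$ is the $\so(3)$ that fixes a plane in $\Real^5$. A Euclidean action of $\so(5)$ on $\Real^9$ has a fixed point, so it is linear. It contains at most one non-trivial summand, which is $\Real^5$ or $\mathbb H^2$. Its regular isotropy is then $\so(5)$, $\so(4)$, or an $\fr{sp}(1)$ that fixes only a line in $\Real^5$. None of these is $\fr l$, so (III) fails. This completes the proof of Theorem 1. \done

\paragraph*{Two comments.}
If we add one space dimension on which $\fr h$ does not act, the resulting subalgebra of $\fr g_{n+1}$ is never exceptional. So (I) and (II) together are exactly the condition for being shared after adding one unused dimension.

Condition (I) alone is exactly the condition for being shared with \emph{some} Lorentzian manifold, curved or not. It is necessary because a Killing field is linear in normal coordinates around a zero, so the parity argument of Lemma 1 applies. Conversely, use the chart of Lemma 2, and put along $p+S$ the Minkowski form of the rest frame of the common axis. This form is $\fr l$-invariant, so the local group extends it to an invariant metric. Thus, for $n\le3$, a Galilei subalgebra that locally preserves any Lorentz metric also preserves a flat one on some open set. By (\ref{ex4}), this is false for $n=4$.

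\section{Which relativistic symmetries can be mapped?}
Seen from the Minkowski side, the answer has no exceptional case. Two maps will be used repeatedly. The identification $(T,X)=(t,x)$ shares the Aristotle algebra. The \emph{extended Mandanici map} is (\ref{mand}) in $(t,x_1)$ and the identity in the other coordinates. It shares the centralizer of the Lorentz boost, which is the direct sum of that boost and the Euclidean algebra of the $n-1$ transverse directions.

\paragraph*{Theorem 2.}
\emph{A subalgebra $\fr j\subset\fr p_n$ is shared by a homeomorphism if and only if it is shared by an analytic diffeomorphism, and if and only if the following two conditions hold.}
\begin{itemize}
\item[(I$'$)] \emph{On some non-empty open set, the isotropy algebras of $\fr j$ consist of rotations.}
\item[(II$'$)] \emph{Abstractly, $\fr j$ is $W\rtimes\fr k_0$ or $W\rtimes(\fr k_0\oplus\fr g_1)$, where $\fr k_0$ is compact and the abelian ideal $W$ carries an invariant positive inner product.}
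\end{itemize}

\paragraph*{The conditions are necessary.}
Condition (II$'$) follows from Lemma 3 and (II). If $\phi_*\xi$ vanishes at $\phi(p)$, then $\xi$ is a rotation, so $p$ has arbitrarily small invariant neighborhoods. Hence the flow of $\phi_*\xi$, which is linear about $\phi(p)$, is bounded. Averaging a future timelike vector over it gives a fixed timelike vector. This proves (I$'$).

\paragraph*{The conditions are sufficient.}
By (II$'$), all eigenvalues in the adjoint representation of $\fr j$ are imaginary, and $\fr j$ has no non-compact simple quotient.

Suppose that the linear part of some $\eta\in\fr j$ has a non-zero real eigenvalue. The hyperbolic part of $\eta$ in its real Jordan decomposition is then a Lorentz boost. It acts on $\fr j$ by the real parts of the eigenvalues of $\ad\eta$, that is, by zero. So $\fr j$ centralizes a boost and is shared by the extended Mandanici map.

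Assume there is no such $\eta$. Take a minimal subspace that is invariant under the linear parts and is not spacelike. It is a null line, a timelike line, or an irreducible Lorentzian subspace of dimension $k+1\ge3$. The last case is impossible, since an irreducible subalgebra of $\so(k,1)$ is all of $\so(k,1)$ \cite{DO}. In the timelike case, $\fr j$ lies in an Aristotle algebra. We are left with $\fr j\subset\fr b$, and we put $\fr j$ in normal form.

We may move the fixed vectors of $W$ into $\fr k_0$, so that $W=\fr j_\infty$. By (\ref{infty}), $[\fr w,\fr w]=0$ and $\fr w=W$. The action on $W$ is semisimple, so $\fr w'=0$ unless $\fr j$ is static. Comparing the radicals in $\fr j/W\cong\fr k\oplus\fr n$ shows that $\fr n$ is abelian or is the sum of $\fr g_1$ and an abelian algebra.

Put $d=\dim E_0$. We claim that $\dim\fr n\le d+2$. If $\fr n$ is not static, the computation leading to (\ref{twostep}) shows that its static elements lie in $E_0+\Real M$, and the claim follows. If $\fr n$ is static, the symplectic form (\ref{cocycle}) has rank at most two on its image in $E_0[u]$. That image has an isotropic subspace of codimension at most one, so its dimension is at most $d+1$. The claim follows again. Consequently $\fr n$ acts freely on $\Gal^{d+2}$ by Galilei generators: use $\langle\partial_t,\partial_1+t\partial_2,\partial_2\rangle$ for $\fr g_1$, and translations for the rest.

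If $(u-u_1)v_1$ and $(u-u_2)v_2$ belong to $\fr w$ and $u_1\ne u_2$, then (\ref{cocycle}) gives $v_1\perp v_2$. Hence the evaluation $f\mapsto f(u_0)$ is injective on $\fr w$ for all but finitely many $u_0$. Choose a regular point $q=(u_0,y_0,y_1,z)$ in the open set of (I$'$), with such a $u_0$ and with $y_i\in E_i$. Let $W_0\subset E_1$ be the image of the evaluation, which is $\fr c$-invariant. After perturbing $q$ and moving it by $\exp\fr w$, we may assume that $y_1$ lies in $W_0^\perp$ and is regular for $\fr k$ there.

Suppose the element (\ref{normal}) vanishes at $q$. Then $\tau=0$, and
\[
f(u_0)=\big(k+\alpha(N)\big)y_1\in W_0\cap W_0^\perp ,
\]
so $f=0$. Also $N=(u-u_0)v+mM$ with $v\in E_0$. The linear part has $E_0$-component $v\,du$, and $du$ is non-zero on timelike vectors, so (I$'$) gives $v=0$. The $z$-component then gives $m=0$. Therefore $\fr j_q=\fr k_{y_1}$.

Finally, let $\fr j$ act on $\Gal^{n+1}=\Gal^{d+2}\times E_1$. On the first factor use the free action of $\fr n$, and on the second the Euclidean field $f(u_0)+k+\alpha(N)$. This is an action because $[\fr w,\fr w]=0$ and $\tau f'=0$ for all $f\in\fr w$ and all $\tau$ occurring in $\fr j$. The points over $y_1$ are regular, with isotropy $\fr k_{y_1}$. Lemma 2 completes the proof. \done

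\section{How far apart are the two relativities?}
We can now replace the statement that not every generator is shared by exact numbers.

\paragraph*{Theorem 3.}
\emph{Let $\phi$ be a homeomorphism as above, with $U$ connected.}
\begin{itemize}
\item[(i)] \emph{$\dim\Sh(\phi)\le\frac12n(n+1)+1$. For $n\ge2$, equality holds exactly when $\phi$ is $(t,x)\mapsto(at,bx)$, with $a,b\ne0$, up to Galilei and Poincar\'e transformations. For $n=1$, it holds exactly when $\phi$ is affine in $(t,\,x-\frac12gt^2)$ for some constant $g$.}
\item[(ii)] \emph{If a Galilean boost is shared, then $\dim\Sh(\phi)\le\frac12n(n+1)$.}
\item[(iii)] \emph{If a Lorentz boost is shared, then $\dim\Sh(\phi)\le\frac12n(n-1)+1$.}
\end{itemize}
\emph{All three bounds are attained.}

\emph{Proof.} Put $\fr h=\Sh(\phi)$. At $p\in U$, the isotropy is conjugate into $\so(n)$ and has codimension at most $n+1$. This gives the bound in (i). In case of equality, $\fr h$ is transitive at $p$ and contains a conjugate of $\so(n)$. For $n\ge2$ this gives $E_0=0$, and then (II) places $\fr h$ inside the Aristotle algebra of some inertial frame. The dimensions agree, so the two are equal.

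Thus all translations are shared. Applying (\ref{share}) to them shows that $\phi$ is smooth, and Lemma 1 shows that its differential is invertible. The pulled-back metric is invariant under translations and rotations, so it is $a^2dt^2-b^2dx^2$. An isometry between connected open subsets of Minkowski spaces is affine, and the stated form follows.

For $n=1$, a transitive two-dimensional subalgebra of $\fr g_1$ is $\langle\partial_t+gt\,\partial_x,\ \partial_x\rangle$. These fields are the translations of the coordinates $(t,x-\frac12gt^2)$, and the same argument applies. Conversely, the maps listed in (i) share these algebras.

None of the extremal algebras contains a Galilean boost, which proves (ii). The map $(t,x)\mapsto(t,x/t)$ attains that bound, since it turns all boosts into translations and preserves the rotations.

For (iii), $\ad\xi$ has imaginary eigenvalues for every $\xi\in\fr g_n$. The adjoint action of a Lorentz boost is diagonalizable with real eigenvalues, so it vanishes on $\phi_*\fr h$. Hence $\phi_*\fr h$ lies in the centralizer of the boost. This has dimension $1+\frac12n(n-1)$, and the extended Mandanici map shares all of it. \done

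\paragraph*{Earlier comparisons.}
The exchange between \cite{Mandanici} and \cite{SJ} arose from the question whether doubly special relativity is special relativity in other variables. Mandanici also found that his construction does not extend to the full set of boosts and rotations in $3+1$ dimensions \cite[Sec.~IV]{Mandanici}. Both negative results concern smooth maps and a whole prescribed algebra.

The two theories have since been compared by logical methods. Lefever and Sz\'ekely \cite{LS} showed that special relativity with one added concept is definitionally equivalent to classical kinematics with light. Madar\'asz, Stannett and Sz\'ekely \cite{MSS1,MSS2} compared the space-times through their automorphism groups, and showed that the Aristotle group with scalings is maximal in the Poincar\'e group with scalings. There the structures are placed on one and the same affine space. Theorem 3(i) shows that, for $n\ge2$, this affine setting is forced once the largest possible symmetry is to be kept.

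Lists of subalgebras of $\fr p_3$ and $\fr g_3$ are classical \cite{PWZ,Sorba}, and realizations of low-dimensional Galilei algebras by vector fields are classified in \cite{NPV}. We have not found in this literature a criterion for equivalence between subalgebras of the two space-time actions. Our criteria do not use these lists. They are local, they concern continuous symmetries of space-time, and they say nothing about maps of phase space.

For the physical case $n=3$, our conclusions are the following.
\begin{enumerate}
\item A Galilei subalgebra can be mapped into the Poincar\'e algebra exactly when its generic isotropy consists of rotations. Allowing non-smooth maps, or a curved target, adds nothing.
\item At least three of the ten generators are lost under any map. A map that loses only three is a choice of rest frames and units.
\item A map that keeps a Galilean boost keeps at most six generators, and a map that keeps a Lorentz boost keeps at most four. Mandanici's map, extended by the identity, is the best possible map of the second kind.
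\end{enumerate}

\end{document}
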